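\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\Ol}{O(\ell^{-1})}

\title{Graphs of large average degree with the most\\ spanning trees are almost regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
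\maketitle

\begin{abstract}
A graph is $t$-optimal if no graph of the same order and size has more spanning trees. A conjecture going back to Boesch asserts that the degrees of a $t$-optimal graph differ by at most one. We prove the conjecture whenever the average degree exceeds an absolute constant. For each order $n$, this covers all but $O(n)$ of the possible sizes. The proof eliminates all but two vertices by a Schur complement and compares the ways of attaching these two to the remaining core. As an application, McKay's upper bound for regular graphs extends to all graphs of large integral average degree.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. For a graph $G$ with $n$ vertices and $m$ edges, $N(x)$ is the neighborhood of a vertex $x$ and $d_x=|N(x)|$. The maximum, minimum and average degrees are $\Delta$, $\delta$ and $d=2m/n$. We call $G$ \emph{almost regular} if $\Delta-\delta\le1$. Let $\tau(G)$ be the number of spanning trees of $G$. A connected graph is \emph{$t$-optimal} if it maximizes $\tau$ among all graphs with the same $n$ and $m$. Every implicit constant in $O(\cdot)$ is absolute.

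The problem of describing $t$-optimal graphs has two sources. In network reliability, these are the best networks when edges fail with probability close to one~\cite{Boesch}. In statistics, $\tau$ is the $D$-criterion for block designs with blocks of size two~\cite{Cheng}, and John and Mitchell~\cite{JM} conjectured that optimal designs are as balanced as possible.

Exact solutions are known near the two ends of the range of $m$. Boesch, Li and Suffel~\cite{BLS} treated $m\le n+2$, and Wang~\cite{Wang} treated $m=n+3$. Kelmans and Chelnokov~\cite{KC} and Shier~\cite{Shier} showed that, if at most $n/2$ edges are missing, they should form a matching. Graphs with up to about $n$ missing edges were studied in~\cite{GM,Kelmans96,PBS}. Cheng~\cite{Cheng} proved that regular complete multipartite graphs are $t$-optimal. Petingi and Rodriguez~\cite{PR} extended this to almost regular complete multipartite graphs. They also gave a method for large graphs with sparse complement, and carried it out for up to $3n/2$ missing edges. All these optimal graphs are almost regular, in agreement with the following conjecture, which is usually attributed to Boesch; see~\cite{Boesch,BLS,PR}.

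\begin{conjecture}\label{conj}
Every $t$-optimal graph is almost regular.
\end{conjecture}

The results above identify the optimal graph and read off its degrees. For general $n$ and $m$ no candidate is available, and to our knowledge the conjecture has remained open between the two ends, apart from special families. Our main theorem determines the degrees without identifying the graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that every $t$-optimal graph with average degree at least $d_0$ is almost regular. Thus, if $2m=qn+r$ with $q\ge d_0$ and $0\le r<n$, then every $t$-optimal graph has $r$ vertices of degree $q+1$ and $n-r$ vertices of degree $q$.
\end{theorem}

No relation between $d$ and $n$ is required. The theorem leaves the case $m<d_0n/2$ open, and we have not computed $d_0$. In that range we prove only the bound $\Delta-\delta\le4d/(d-4)$, valid for $d>4$.

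Our approach adapts the method that Dong, Duan, Sali and Wang~\cite{DDSW} used for non-bipartite spectral Tur\'an problems. They separate one or two exceptional vertices from a core, eliminate the core by a Schur complement, and compare the possible attachments through a second-order expansion. We apply this scheme to the Laplacian, with a vertex of maximum degree and a vertex of minimum degree as the exceptional pair. In~\cite{DDSW} the core is complete bipartite, so its resolvent is explicit. Here the core is unknown, and the estimates for its resolvent come from optimality. Moving an edge between two vertices is an old device. When their neighborhoods are nested, its effect is known from the work of Kelmans~\cite{Kelmans81} and of Satyanarayana, Schoppmann and Suffel~\cite{SSS}. We make no nesting assumption.

Section~\ref{sec:prelim} sets up the elimination and the exchange inequalities. Section~\ref{sec:structure} shows that a counterexample of large average degree must differ from some $K_{\ell,\ell+2}$ in a bounded number of edges. Section~\ref{sec:final} rules out these graphs and gives the application.

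\section{Preliminaries}\label{sec:prelim}

Let $G$ be connected, with $n\ge3$, adjacency matrix $A$ and Laplacian $L$. Let $L^+$ be the pseudoinverse of $L$, and let $R(a,b)=(\be_a-\be_b)^TL^+(\be_a-\be_b)$ be the effective resistance. For a function $g$ and a vertex set $S$, we write $g(S)$ for the sum of $g$ over $S$ and $g_S$ for its mean. The numbers of edges inside $S$ and between $S$ and $S'$ are $e(S)$ and $e(S,S')$. A vector is \emph{balanced} if its entries sum to zero.

We use four standard facts. The second is Foster's theorem, and the fourth follows from the matrix-tree theorem and the matrix determinant lemma.

\begin{lemma}[\cite{Foster,HJ,LP}]\label{lem:standard}
$(i)$ For balanced $\xi,\zeta$, we have $\xi^TL^+\zeta=-\frac12\sum_{a,b}\xi_a\zeta_bR(a,b)$.

$(ii)$ $\sum_{ab\in E(G)}R(a,b)=n-1$.

$(iii)$ If $k$ edges separate $a$ from $b$, then $R(a,b)\ge1/k$.

$(iv)$ Let $G'$ arise from $G$ by deleting a set $X$ of edges and adding a set $Y$ of non-edges. Let $B$ have a column $\be_a-\be_b$ for each $ab\in X\cup Y$, and let $\Sigma$ be diagonal, with entries $-1$ on $X$ and $1$ on $Y$. Then $\tau(G')=\tau(G)\det(I+\Sigma B^TL^+B)$.
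\end{lemma}

\begin{definition}\label{def:pair}
For an ordered pair $(a,b)$ of distinct vertices, the \emph{core} is $W=V(G)\setminus\{a,b\}$. Put
\[
 U=N(a)\setminus\{b\},\quad U'=N(b)\setminus\{a\},\quad
 P=U\setminus U',\quad Q=U'\setminus U,\quad C=U\cap U'.
\]
The principal submatrix $L_W$ of $L$ is positive definite. Set
\[
 M=L_W^{-1},\qquad \bs=\one_P-\one_Q,\qquad z=M\bs,\qquad T=T(a,b)=\bs^TM\bs.
\]
For $w\in P$, the \emph{rotation at $w$} replaces the edge $aw$ by $bw$.
\end{definition}

Interchanging $a$ and $b$ changes the sign of $z$ and preserves $T$. A rotation does not change $L_W$, so its effect can be read from a single Schur complement.

\begin{lemma}\label{lem:core}
$(i)$ $M(\one_U+\one_{U'})=\one$ and $T\ge|P\cup Q|/(2\Delta)$. Also
\[
 z(U)+z(U')=d_a-d_b,\qquad z(U)-z(U')=T.
\]

$(ii)$ $\tau(G)=\gamma\det L_W$ and $R(a,b)=1/\gamma$, where
\[
 \gamma=A_{ab}+\one_U^TM\one_{U'}=\tfrac14(d_a+d_b+2A_{ab}-T).
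\]

$(iii)$ The rotation at $w\in P$ changes $\tau$ by $(z(w)-M_{ww})\det L_W$.

$(iv)$ Extended by $z(a)=1$ and $z(b)=-1$, the function $z$ is harmonic at every vertex of $W$, and $z(x)=(R(b,x)-R(a,x))/R(a,b)$. If $\max_Wz>0$, then this maximum is attained in $P$.

$(v)$ Let $Z_{xx'}=(\be_x-\be_b)^TL^+(\be_{x'}-\be_b)$. Then $M_{xx'}=Z_{xx'}-Z_{xa}Z_{x'a}/Z_{aa}$ for $x,x'\in W$.
\end{lemma}

\begin{proof}
Part $(i)$ follows from $L_W\one=\one_U+\one_{U'}$ and $\|L_W\|\le2\Delta$.

Delete the row and column of $b$ from $L$. The resulting matrix has determinant $\tau(G)$ and inverse $Z$, which gives $(v)$. The Schur complement of $L_W$ in this matrix is $d_a-\one_U^TM\one_U$, and by $(i)$ it equals both expressions for $\gamma$. This proves $(ii)$. For $(iii)$, replace $\one_U$ and $\one_{U'}$ by $\one_U-\be_w$ and $\one_{U'}+\be_w$ in the first expression.

Harmonicity is the equation $L_Wz=\bs$. The quotient in $(iv)$ is also harmonic on $W$ and has the same values at $a$ and $b$, so it equals $z$. Suppose that a positive maximum is attained at $x\in W\setminus P$. Since $(L_Wz)(x)\le0$, the vertex $x$ is adjacent to neither $a$ nor $b$, and all its neighbors attain the maximum. Following a path from $x$ to $\{a,b\}$, we reach a maximum point in $P$.
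\end{proof}

Optimality alone now gives a first bound on the degrees.

\begin{lemma}\label{lem:rough}
Let $G$ be $t$-optimal with $d>4$. For every pair $(a,b)$, we have $z(w)\le M_{ww}$ on $P$ and $|z|\le2/(d-2)$ on $W$. Moreover, $\Delta-\delta\le4d/(d-4)$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:core}$(iii)$. By Foster's theorem, some edge has resistance $R_0<2/d$. Exchange this edge for a non-edge of resistance $R_1$. Lemma~\ref{lem:standard}$(iv)$ gives $(1-R_0)(1+R_1)\le1$, so $R_1\le2/(d-2)$. Each $w\in P$ is non-adjacent to $b$, and hence $M_{ww}\le Z_{ww}=R(w,b)\le2/(d-2)$. Lemma~\ref{lem:core}$(iv)$ and symmetry give the bound on $|z|$. Taking $d_a=\Delta$ and $d_b=\delta$ in Lemma~\ref{lem:core}$(i)$, we obtain $(\Delta-\delta)(d-2)\le2(\Delta+\delta)$. Thus $(\Delta-\delta)(d-4)\le4\delta\le4d$.
\end{proof}

From now on $G$ is $t$-optimal and $d$ exceeds a sufficiently large absolute constant. Write $\ell=\delta$ and $j(x)=d_x-\ell$. By Lemma~\ref{lem:rough}, $j(x)=O(1)$ and $\ell=d+O(1)$. Feeding this back into the elimination gives sharper estimates.

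\begin{lemma}\label{lem:fine}
The following hold for every pair $(a,b)$.

$(i)$ $T=O(|P\cup Q|/\ell)=O(1)$, and
\[
 R(a,b)=\frac2\ell-\frac{j(a)+j(b)+2A_{ab}-T}{\ell^2}+O(\ell^{-3}).
\]

$(ii)$ For balanced $\xi,\zeta$, we have $\xi^TL^+\zeta=\xi^T\zeta/\ell+O(\|\xi\|_1\|\zeta\|_1\ell^{-2})$.

$(iii)$ $M_{xx'}=(I_{xx'}+\frac12)/\ell+O(\ell^{-2})$. If $\xi,\zeta$ are balanced and supported on $W$, then $\xi^TM\zeta=\xi^TL^+\zeta+O(\|\xi\|_1\|\zeta\|_1\ell^{-3})$.

$(iv)$ $|\ell z|\le\frac32+\Ol$ on $W$.

$(v)$ If $d_a-d_b\ge2$, then $|P\cup Q|\ge c_0\ell$ for an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
Part $(i)$ follows from $T=\bs^Tz$, Lemma~\ref{lem:rough} and Lemma~\ref{lem:core}$(ii)$. Then Lemma~\ref{lem:standard}$(i)$ gives $(ii)$, and Lemma~\ref{lem:core}$(v)$ gives $(iii)$. For $(iv)$, combine $(iii)$ with $z(w)\le M_{ww}$ and Lemma~\ref{lem:core}$(iv)$. Finally, if $d_a-d_b\ge2$, choose $w\in P$. By $(iii)$,
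\[
 0\ge z(w)-M_{ww}=\sum_{x\ne w}M_{wx}\bs(x)
 =\frac{d_a-d_b-1}{2\ell}+O\Bigl(\frac{|P\cup Q|}{\ell^2}\Bigr),
\]
which proves $(v)$.
\end{proof}

The next lemma expresses optimality under exchanges of one or two edges.

\begin{lemma}\label{lem:exchange}
Let $G'$ be as in Lemma~\ref{lem:standard}$(iv)$, with $|X|=|Y|\le2$ and with degrees $d'_x$. Then
\[
 \frac12\sum_x(d_x^2-d_x'^2)+\sum_{ab\in Y}T(a,b)-\sum_{ab\in X}T(a,b)\le\Ol.
\]
\end{lemma}

\begin{proof}
Put $H=\Sigma B^TL^+B$ and $\partial_x=d'_x-d_x$. By Lemma~\ref{lem:fine}$(i)$ and $(ii)$,
\begin{align*}
 \ell^2\operatorname{tr}H&=-\sum_xj(x)\partial_x+2|X|+\sum_YT-\sum_XT+\Ol,\\
 \ell^2\operatorname{tr}H^2&=\operatorname{tr}\bigl((B\Sigma B^T)^2\bigr)+\Ol=\sum_x\partial_x^2+4|X|+\Ol.
\end{align*}
The entries of $H$ are $\Ol$, so optimality gives
\[
 0\ge\log\det(I+H)=\operatorname{tr}H-\tfrac12\operatorname{tr}H^2+O(\ell^{-3}).
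\]
Since $\sum_x\partial_x=0$, the assertion follows.
\end{proof}

For $x\notin\{a,b\}$, define $h_{ab}(x)=\frac{\ell^2}2(R(b,x)-R(a,x))$. By Lemmas~\ref{lem:core}$(iv)$, \ref{lem:fine} and~\ref{lem:standard}$(i)$,
\begin{equation}\label{eq:h}
 h_{ab}(x)=\ell z(x)+\Ol,\qquad
 h_{ab}(x)-h_{ab}(x')=\ell^2(\be_a-\be_b)^TL^+(\be_x-\be_{x'}).
\end{equation}
We apply Lemma~\ref{lem:exchange} to two consecutive rotations.

\begin{lemma}\label{lem:double}
$(i)$ If $u,a,v$ are distinct, $x\notin\{u,a\}$ and $x'\notin\{a,v\}$, then
\[
 h_{ua}(x)+h_{av}(x')\le\tfrac52+\Ol.
\]

$(ii)$ If $u\ne a$ and $x,x'\notin\{u,a\}$, then $h_{ua}(x)-h_{ua}(x')\le2+\Ol$.
\end{lemma}

\begin{proof}
We treat $(ii)$ as the case $v=u$. Consider the functions $z$ of the pairs $(u,a)$ and $(a,v)$. If one of them is nonpositive on its core, then Lemma~\ref{lem:fine}$(iv)$ suffices. Otherwise, by Lemma~\ref{lem:core}$(iv)$ and \eqref{eq:h}, we may assume that $X=\{ux,ax'\}$ consists of edges and $Y=\{ax,vx'\}$ consists of non-edges. Each of these sets has two elements. Lemma~\ref{lem:fine}$(i)$ gives
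\[
 2h_{ua}(x)+2h_{av}(x')=d_u-d_v+4+\sum_YT-\sum_XT+\Ol.
\]
The exchange changes the degree vector by $\be_v-\be_u$. Hence the first term in Lemma~\ref{lem:exchange} is $d_u-d_v-1$ if $u\ne v$, and $0$ if $u=v$. Both bounds follow.
\end{proof}

\section{The structure of a counterexample}\label{sec:structure}

We keep the assumptions on $G$ and suppose that it is not almost regular.

\subsection{The case $\Delta-\delta\ge3$}

A single rotation disposes of this case.

\begin{proposition}\label{prop:two}
We have $\Delta-\delta\le2$.
\end{proposition}

\begin{proof}
Let $d_a-d_b\ge2$. Lemmas~\ref{lem:core}$(i)$ and~\ref{lem:fine}$(iv)$ give $d_a-d_b+T=2z(U)\le3+\Ol$. Lemmas~\ref{lem:core}$(i)$ and~\ref{lem:fine}$(v)$ give $T\ge c_0/3$. Thus $d_a-d_b<3$.
\end{proof}

\subsection{The case $\Delta-\delta=2$: the common neighbors}

Choose $u,v$ with $d_u=\ell+2$ and $d_v=\ell$, \emph{adjacent if possible}. In the rest of this section, the notation of Definition~\ref{def:pair} refers to the pair $(u,v)$. Put
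\[
 \varepsilon=A_{uv},\qquad \eta=|C|/\ell,\qquad \omega=1-\eta,\qquad
 \lambda=1/\omega,\qquad D=W\setminus(U\cup U').
\]
Then $|P|=\omega\ell+2-\varepsilon$ and $|Q|=\omega\ell-\varepsilon$. By Lemma~\ref{lem:fine}$(v)$, $\lambda=O(1)$.

For $w\in P$, let $k_w=|U'\setminus N(w)|$. Let $\mu$ and $\nu$ count the non-adjacent pairs in $P\times Q$ and $P\times C$, respectively. Thus $\sum_{w\in P}k_w=\mu+\nu$ and $\nu=O(\eta\ell^2)$. Set
\[
 \sigma=j_P-1+\varepsilon,\qquad \sigma'=3-\varepsilon-j_Q,\qquad
 \Theta=\eta\ell+1+\mu/\ell.
\]
If $\varepsilon=0$, then no neighbor of $u$ has degree $\ell$, by the choice of the pair. Therefore
\begin{equation}\label{eq:sigma}
 \sigma\ge0,\qquad \sigma'\ge1-\varepsilon.
\end{equation}
Finally, define $y=\ell z$ and $f=\frac32-y$ on $W$. By Lemma~\ref{lem:fine}$(iv)$, $f$ is bounded and $f\ge-\Ol$.

We first record what the rotations say about $f$.

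\begin{lemma}\label{lem:f}
$(i)$ $f(U)+f(U')=\ell+O(1)$ and $\ell T=\ell+6-3\varepsilon-2f(U)$. In particular, $T\le1+\Ol$.

$(ii)$ $f\ge1-\Ol$ on $Q$.

$(iii)$ $\ell f(P)\ge(\frac54-\frac\varepsilon2+j_P)\ell-O(\Theta)$.

$(iv)$ If $a,x\in W$ are distinct and $x'\notin\{a,v\}$, then
\[
 f(x)\ge\ell^2(\be_v-\be_a)^TL^+(\be_x-\be_{x'})-1-\Ol.
\]
\end{lemma}

\begin{proof}
Part $(i)$ restates $y(U)+y(U')=2\ell$ and $y(U)-y(U')=\ell T$. For $q\in Q$, the equation $L_Wy=\ell\bs$ reads $(d_q-1)f(q)=\ell+y(q)+f(N(q)\cap W)$, which gives $(ii)$.

$(iii)$. Let $w\in P$ and write $\one_{N(w)\cap W}=\one_{U'}+\rho$. Then $\one^T\rho=j(w)-1+\varepsilon$ and $\|\rho\|_1\le2k_w+2$. Since $L_W\be_w=d_w\be_w-\one_{U'}-\rho$, we have
\[
 M_{ww}=d_w^{-1}+d_w^{-2}(\one_{U'}+\rho)^TM(\one_{U'}+\rho).
\]
Using $M\one_{U'}=(\one-z)/2$ and Lemma~\ref{lem:fine}, we find
\[
 \one_{U'}^TM\one_{U'}=\frac{\ell-\varepsilon-1}2+\frac T4,\qquad
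 2\rho^TM\one_{U'}+\rho^TM\rho=j(w)-1+\varepsilon+O\Bigl(\frac{k_w+1}\ell\Bigr).
\]
Since $T\le1+\Ol$ and $z(w)\le M_{ww}$, it follows that
\[
 \ell f(w)\ge\tfrac32\ell-\ell^2M_{ww}
 \ge\tfrac54-\tfrac\varepsilon2+j(w)-O\bigl((k_w+1)/\ell\bigr).
\]
Summing over $P$ proves $(iii)$.

$(iv)$. We have $h_{ua}(x)+h_{av}(x')=h_{uv}(x)+h_{va}(x)-h_{va}(x')$. Apply Lemma~\ref{lem:double}$(i)$ and \eqref{eq:h}.
\end{proof}

Taking $a\in P$ in part $(iv)$ bounds $f$ at a common neighbor that misses a vertex of $P$.

\begin{lemma}\label{lem:missing}
If $w\in P$ and $c\in C$ are non-adjacent, then $f(c)\ge1-2k_w/\ell-\Ol$.
\end{lemma}

\begin{proof}
The sets $N_1=N(v)\setminus N(w)$ and $N_2=N(w)\setminus N(v)$ have sizes $k_w\ge1$ and $k_w+j(w)$. Choose $o\in N_2$, and let $\zeta$ be the extended function $z$ of the pair $(c,o)$. It is harmonic at $v$ and $w$, so
\[
 d_v\zeta(v)-d_w\zeta(w)=2+\zeta(N_1\setminus\{c\})-\zeta(N_2\setminus\{o\}).
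\]
Outside $\{c,o\}$, the values of $\zeta$ are $\Ol$. By Lemma~\ref{lem:double}$(ii)$, they differ by at most $2/\ell+O(\ell^{-2})$. Hence \eqref{eq:h} gives
\[
 \ell^2(\be_c-\be_o)^TL^+(\be_v-\be_w)=\ell\bigl(\zeta(v)-\zeta(w)\bigr)+\Ol
 \ge2-2k_w/\ell-\Ol.
\]
Now use Lemma~\ref{lem:f}$(iv)$ with $(a,x,x')=(w,c,o)$.
\end{proof}

Taking $a\in Q$ instead shows that $u$ and $v$ have few common neighbors.

\begin{lemma}\label{lem:eta}
We have $\eta<0.18$ and $f(C)\ge\eta^2\ell-O(1)$.
\end{lemma}

\begin{proof}
Assume $C\ne\varnothing$, and put $F=f_C$. Let $\bp,\bq,\bc$ be the uniform probability vectors on $P,Q,C$, and set
\[
 a_P=\ell^2(\bp-\bq)^TM(\bp-\bc),\quad
 a_Q=\ell^2(\bq-\bp)^TM(\bq-\bc),\quad
 a_C=\ell^2(\bc-\bp)^TM(\bc-\bq).
\]

\begin{claim}\label{cl:bounds}
Up to additive errors $\Ol$,
\[
 \eta F\le\eta/2,\qquad a_P\le\lambda F,\qquad
 a_Q\le\lambda^2\bigl(1-(1+\eta)F\bigr),\qquad \eta a_C\le1+F.
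\]
\end{claim}

\begin{proof}[Proof of the claim]
Lemma~\ref{lem:f}$(i)$ gives $\omega(f_P+f_Q)+2\eta F=1+\Ol$. Since $f_P\ge-\Ol$ and $f_Q\ge1-\Ol$, the first bound follows.

Next, $y=\ell M(|Q|(\bp-\bq)+2\bp)$. By Lemma~\ref{lem:fine}$(iii)$,
\[
 F-f_P=\omega a_P+\Ol,\qquad f_Q-F=\omega a_Q+\Ol.
\]
These relations yield the second and third bounds.

For the last bound, average Lemma~\ref{lem:f}$(iv)$ over $a\in Q$, $x\in C$ and $x'\in P$. This gives
\[
 \ell^2(\be_v-\bq)^TL^+(\bc-\bp)\le1+F+\Ol.
\]
We have $L\be_v=\ell(\be_v-\bq)-|C|(\bc-\bq)-\varepsilon(\be_u-\bq)$ and $(L\be_v)^TL^+(\bc-\bp)=0$. By Lemma~\ref{lem:fine}$(ii)$ and $(iii)$, the left side above is therefore $\eta a_C+\Ol$.
\end{proof}

For real $\theta$, let $\xi=\bp-\theta\bq-(1-\theta)\bc$. The Cauchy--Schwarz inequality gives
\[
 1=(\one_P^T\xi)^2\le(\xi^TM\xi)(\one_P^TL_W\one_P)\le(\xi^TM\xi)|P|\Delta.
\]
Hence
\[
 a_P+\theta^2a_Q+(1-\theta)^2a_C=\ell^2\xi^TM\xi\ge\lambda-\Ol.
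\]
Put $r=\lambda-1=\lambda\eta$ and $\theta=\omega+t\eta$, where $0\le t\le1$. By Claim~\ref{cl:bounds},
\begin{equation}\label{eq:affine}
 (1+r)(F-1)+(1+tr)^2\bigl(1-(1+\eta)F\bigr)+(1-t)^2\eta(1+F)\ge-\Ol.
\end{equation}
For $t=0$ the left side is $r(F-\eta)$. Thus $\eta F\ge\eta^2-\Ol$, which is the asserted bound on $f(C)$.

Suppose that $\eta\ge0.18$. Then $\eta-\Ol\le F\le\frac12+\Ol$, so $0.21\le r\le2$. For $t=\frac14$, the left side of \eqref{eq:affine} is affine in $F$. Its values at $F=0$ and $F=\frac12$ are
\[
 \frac r{16}\Bigl(r-8+\frac9{1+r}\Bigr)\qquad\text{and}\qquad
 \frac{3r(1-5r)}{32(1+r)}.
\]
Both are negative throughout the compact interval $0.21\le r\le2$. This contradicts \eqref{eq:affine} for large $\ell$.
\end{proof}

\subsection{The case $\Delta-\delta=2$: the complete bipartite core}

The following energy inequality contains all the remaining information. Its terms of order $\ell$ are needed because the terms of order $\ell^2$ can cancel.

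\begin{lemma}\label{lem:energy}
Whenever $2\eta\le\alpha\le\beta\le\frac25$, we have
\begin{equation}\label{eq:master}
 (\alpha-2\eta)\mu+\sigma\ell+\alpha^2\sigma'\ell+2\omega\beta\ell f(C)
 \le\bigl(\alpha^2\omega\eta+(\beta^2-\alpha^2)\eta^2\bigr)\ell^2+O(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla f$ for the difference of $f$ along an edge of $G[W]$, and let $\mathcal E=\sum(\nabla f)^2$, summed over these edges. Then
\[
 \mathcal E=\ell^2T-\sum_{x\in U}y(x)^2-\sum_{x\in U'}y(x)^2.
\]
Use $y^2\ge3y-\frac94$ on $U$ and $y^2\ge y-\frac14$ on $U'$. With Lemma~\ref{lem:f}$(i)$, this gives
\begin{equation}\label{eq:upper}
 \mathcal E\le\ell^2+(\tfrac72-3\varepsilon)\ell-2(\ell-1)f(U)+O(1).
\end{equation}

Put $\kappa=\lambda-\beta$. Let $g$ take the values $0,\lambda,\kappa,\lambda-\alpha$ on $P,Q,C,D$, respectively. We have $L_Wy=\ell\bs$ and $y(U')=\ell/2+f(U)+O(1)>0$. Hence
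\begin{equation}\label{eq:cross}
 \sum\nabla f\,\nabla g=\lambda\ell|Q|+\lambda y(Q)+2\kappa y(C)
 \ge\ell^2+(\tfrac12-\varepsilon)\ell+f(U)-O(\Theta).
\end{equation}
Let $S_1$ be the sum of $f(c)-f(w)$ over the edges $wc$ with $w\in P$ and $c\in C$. Let $S_2$ be the sum of $(\nabla g)^2$ over all other edges of $G[W]$. Use $(\nabla f)^2\ge0$ on the first class of edges, and $(\nabla f)^2\ge2\nabla f\,\nabla g-(\nabla g)^2$ on the second. We obtain $\mathcal E\ge2\sum\nabla f\,\nabla g-2\kappa S_1-S_2$. Together with \eqref{eq:upper}, \eqref{eq:cross} and Lemma~\ref{lem:f}$(iii)$, this yields
\begin{equation}\label{eq:S}
 2\kappa S_1+S_2\ge\ell^2+2j_P\ell+2\ell f(C)-O(\Theta).
\end{equation}

We now bound $S_1$ and $S_2$ from above. The sum of $k_w/\ell$ over the non-adjacent pairs $(w,c)\in P\times C$ is at most $\eta(\mu+\nu)$. By Lemma~\ref{lem:missing} and $f\ge-\Ol$,
\begin{equation}\label{eq:S1}
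 S_1\le\omega\ell f(C)-\nu+2\eta(\mu+\nu)+O(\Theta).
\end{equation}
Counting degrees in $P$, $Q$ and $C$ gives
\begin{equation}\label{eq:counts}
 \begin{aligned}
 e(P,D)+2e(P)&=\mu+\nu+|P|\sigma,\\
 e(Q,D)+e(Q,C)+2e(Q)&=\mu+|Q|(\eta\ell-\sigma'),\\
 e(Q,C)+e(C,D)&\le\nu+\eta^2\ell^2.
 \end{aligned}
\end{equation}
Also $e(P,Q)=|P||Q|-\mu$. Since $(\beta-\alpha)^2\le\beta^2-\alpha^2$, we get
\begin{align*}
 S_2&=\lambda^2e(P,Q)+(\lambda-\alpha)^2e(P,D)+\alpha^2e(Q,D)
      +\beta^2e(Q,C)+(\beta-\alpha)^2e(C,D)\\
 &\le\ell^2+(2-2\varepsilon)\ell-\lambda^2\mu
      +(\lambda-\alpha)^2(\mu+\nu)+(1-\alpha)^2\sigma\ell\\
 &\qquad+\alpha^2(\mu+\omega\eta\ell^2-\sigma'\ell)
      +(\beta^2-\alpha^2)(\nu+\eta^2\ell^2)+O(\Theta).
\end{align*}

Substitute this bound and \eqref{eq:S1} into \eqref{eq:S}, and collect the terms as in \eqref{eq:master}. The coefficient of $\ell f(C)$ is $2-2\kappa\omega=2\omega\beta$, and that of $\sigma\ell$ is $2-(1-\alpha)^2\ge1$. Since $\lambda-\alpha\ge\kappa\ge\frac35$, the coefficient of $\mu$ is
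\[
 2\alpha(\lambda-\alpha)-4\eta\kappa\ge2\kappa(\alpha-2\eta)\ge\alpha-2\eta.
\]
Since $2\eta\le\alpha\le\beta\le\frac25$ and $\lambda<\frac54$, the coefficient of $\nu$ is
\[
 2\kappa(1-2\eta)-\lambda^2+2\lambda\alpha-\beta^2
 \ge(1-2\beta-\beta^2)+4\eta\beta-\lambda^2\eta^2>0.
\]
As $\mu,\nu,\sigma\ge0$, inequality \eqref{eq:master} follows.
\end{proof}

Successive choices of $\alpha$ and $\beta$ now determine $G$ up to boundedly many edges.

\begin{proposition}\label{prop:structure}
The graph $G$ is obtained from $K_{\ell,\ell+2}$ by deleting and adding $O(1)$ edges.
\end{proposition}

\begin{proof}
We use \eqref{eq:sigma} and the bound $f(C)\ge-O(\eta)$ without further mention.

\begin{claim}\label{cl:small}
We have $\Theta=O(|C|+1)$, $\eta=O(\ell^{-1/2})$, $\sigma=O(\ell^{-1/2})$ and $\mu+\nu=O(\ell^{3/2})$.
\end{claim}

\begin{proof}[Proof of the claim]
Take $\alpha=\beta=\frac25$ in \eqref{eq:master}. Since $\eta<0.18$, we get $\mu=O(\eta\ell^2+1)$, and so $\Theta=O(\eta\ell+1)$. Next take $\alpha=2\eta$ and $\beta=\frac25$. The bound on $f(C)$ in Lemma~\ref{lem:eta} gives
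\[
 (\tfrac25-2\eta)(\tfrac85-4\eta)\eta^2\ell^2\le O(\ell).
\]
Thus $\eta=O(\ell^{-1/2})$ and $\mu+\nu=O(\ell^{3/2})$. Finally, $\alpha=\beta=2\eta$ gives $\sigma\ell=O(\ell^{1/2})$.
\end{proof}

\begin{claim}\label{cl:empty}
The set $C$ is empty.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $f(c)<\frac12$ for some $c\in C$. By Lemma~\ref{lem:missing}, $c$ is adjacent to every $w\in P$ with $k_w\le\ell/5$. By Claim~\ref{cl:small}, this accounts for all but $O(\ell^{1/2})$ neighbors of $u$. Hence $|N(u)\mathbin\triangle N(c)|=O(\ell^{1/2})$. Lemma~\ref{lem:fine}$(i)$ and $(v)$ give $T(u,c)=O(\ell^{-1/2})$ and $d_c\ge\ell+1$.

If $\varepsilon=1$, then $j_P=\sigma<1$, so some $w\in P$ has degree $\ell$. Exchange $uc$ for $vw$. The left side in Lemma~\ref{lem:exchange} is at least
\[
 d_u+d_c-d_v-d_w-2-T(u,c)\ge1-O(\ell^{-1/2}).
\]
If $\varepsilon=0$, exchange $uc$ for $uv$. By Lemma~\ref{lem:core}$(i)$, the left side is
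\[
 d_c-d_v-1+T(u,v)-T(u,c)\ge1-O(\ell^{-1/2}).
\]
Both cases contradict Lemma~\ref{lem:exchange}.

Thus $f(C)\ge|C|/2$. With $\alpha=2\eta$ and $\beta=\frac25$, inequality \eqref{eq:master} now gives $\frac25\omega\ell|C|\le O(\ell^{1/2}|C|+1)$. Hence $C=\varnothing$.
\end{proof}

Now $\eta=\nu=0$ and $\Theta=O(1)$. Taking $\alpha=\beta=\frac25$ once more, we obtain $\mu+\sigma\ell+\sigma'\ell=O(1)$. In particular, $\varepsilon=1$ by \eqref{eq:sigma}. By \eqref{eq:counts}, each of $e(P)$, $e(Q)$, $e(P,D)$ and $e(Q,D)$ is $O(1)$.

If $D$ contained a vertex $x$, then $O(1)$ edges would separate $x$ from $u$. Lemma~\ref{lem:standard}$(iii)$ would then contradict $R(x,u)=\Ol$. So $D=\varnothing$, and the required parts are $Q\cup\{u\}$ and $P\cup\{v\}$, of sizes $\ell$ and $\ell+2$.
\end{proof}

\section{Proof of the main theorem, an application, and an example}\label{sec:final}

It remains to exclude the graphs in Proposition~\ref{prop:structure}. We do so by moving a whole vertex to the other part.

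\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is $t$-optimal, has sufficiently large average degree, and is not almost regular. By Propositions~\ref{prop:two} and~\ref{prop:structure}, $G$ arises from $K=K_{\ell,\ell+2}$ by deleting a set $X$ and adding a set $Y$ of edges, with $|X|+|Y|=O(1)$.

Choose a vertex $x$ of the larger part that meets no pair in $X\cup Y$. Replace its $\ell$ edges in $K$ by edges to $\ell$ other vertices of the larger part. The resulting graph $K'$ is $K_{\ell+1,\ell+1}$ with one edge removed. Let $G'$ arise from $K'$ by deleting $X$ and adding $Y$. Then $G'$ has the same order and size as $G$.

The resistances between distinct vertices of $K_{p,q}$ are $2/p$, $2/q$ and $(p+q-1)/(pq)$. Removing one edge from $K_{\ell+1,\ell+1}$ changes each of them by $O(\ell^{-2})$, by the rank-one inverse formula. Hence all these resistances are $2/\ell+O(\ell^{-2})$ in both $K$ and $K'$. By Lemma~\ref{lem:standard}$(i)$ and $(iv)$, both $\tau(G)/\tau(K)$ and $\tau(G')/\tau(K')$ equal
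\[
 \det(I+\Sigma B^TB/\ell)+O(\ell^{-2}),
\]
and this determinant is $1+\Ol$.

From $\tau(K_{p,q})=p^{q-1}q^{p-1}$ and Lemma~\ref{lem:standard}$(iv)$, we have $\tau(K)=\ell^{\ell+1}(\ell+2)^{\ell-1}$ and $\tau(K')=\ell^2(\ell+1)^{2\ell-2}$. Therefore
\[
 \frac{\tau(G')}{\tau(G)}
 =\Bigl(1+\frac1{\ell(\ell+2)}\Bigr)^{\ell-1}\bigl(1+O(\ell^{-2})\bigr)
 =1+\frac1\ell+O(\ell^{-2})>1,
\]
a contradiction. Every lower bound on $\ell$ used in the argument is absolute, and $\ell=d+O(1)$. This gives the constant $d_0$. The degree sequence follows by summing the degrees.
\end{proof}

McKay~\cite{McKay} proved that, for some absolute constant $A_0$, every $d$-regular graph of order $n$ with $d\ge3$ satisfies
\begin{equation}\label{eq:mckay}
 \tau(G)\le\frac{A_0\log n}{nd\log d}
 \left(\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}\right)^{n}.
\end{equation}
He also showed that the base of the exponential is best possible. For large $d$, the regularity assumption can now be dropped.

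\begin{corollary}
Let $d\ge\max\{d_0,3\}$ be an integer. Then \eqref{eq:mckay} holds for every graph with $n$ vertices and $dn/2$ edges.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the $t$-optimal graphs with these parameters are $d$-regular.
\end{proof}

The last example shows that the terms of order $\ell$ in Lemma~\ref{lem:energy} can also vanish, so that a separate final step is needed.

\begin{example}
In $K_{\ell,\ell+2}$ with $\ell\ge2$, take $u$ in the smaller part and $v$ in the larger part. Then $|P|=\ell+1$, $|Q|=\ell-1$ and $\mu=\sigma=\sigma'=\eta=0$. Solving $L_Wz=\bs$ gives $z=3/(2\ell+1)$ on $P$ and $z=1/(2\ell+1)$ on $Q$.

For $w\in P$, the vector $g=M\be_w$ satisfies $g(P)+g(Q)=1$ and $(\ell+2)g(Q)=(\ell-1)g(P)$. Hence $g(Q)=(\ell-1)/(2\ell+1)$ and
\[
 M_{ww}=\frac{1+g(Q)}\ell=\frac3{2\ell+1}=z(w).
\]
By Lemma~\ref{lem:core}$(iii)$, every rotation from $u$ to $v$ leaves the number of spanning trees unchanged, although $d_u-d_v=2$.
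\end{example}

\end{document}
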